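\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\de}{\delta}
\newcommand{\bE}{\mathbb{E}}

\title{A short proof that $C_6$-free graphs contain\\ a subdivision of a large clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Towards a conjecture of Mader, Balogh, Liu and Sharifzadeh proved that a $C_6$-free graph with average degree $d$ contains a subdivided clique of order $\Omega(d)$. We give a short proof of their theorem, with the explicit order $\lfloor d/72\rfloor$. It contracts a random family of stars and then applies the linkage theorem once.

The method also handles $C_{2k}$-free graphs for every $k\ge 3$.
\end{abstract}

\section{Introduction}
We write $TK_\ell$ for any \emph{subdivision} of $K_\ell$. It consists of $\ell$ \emph{core} vertices and, for each pair of them, a path joining that pair, where no internal vertex of one path lies on another. The basic extremal result on subdivisions is due to Bollob\'as and Thomason~\cite{B-Th} and to Koml\'os and Szemer\'edi~\cite{K-Sz}.

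\begin{theorem}\label{thm-general}
Average degree $d$ forces a $TK_\ell$ with $\ell=\Omega(\sqrt d)$.
\end{theorem}

Complete bipartite graphs show that $\sqrt d$ is the right order in general. They contain many short cycles, and Mader~\cite{M-conj} conjectured that forbidding $C_4$ raises the bound to $\Omega(d)$. K\"uhn and Osthus obtained $\Omega(d/\log^{12}d)$ for $C_4$-free graphs~\cite{K-O-C4}, and found a $TK_{r+1}$ in graphs of large minimum degree $r$ and girth at least $15$~\cite{K-O-top}. Balogh, Liu and Sharifzadeh~\cite{BLS} proved the linear bound for $C_6$-free graphs, and Liu and Montgomery~\cite{L-M} later settled Mader's conjecture, which implies that bound via a result of Gy\H{o}ri~\cite{G}. These are the only two proofs of the $C_6$-free case that we know. Both pass to a sublinear expander, reduce its maximum degree, and then treat dense and sparse expanders by separate constructions.

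We prove the main theorem of~\cite{BLS} without any of these steps.

\begin{theorem}\label{mainc6}
Every $C_6$-free graph with average degree $d$ contains a $TK_\ell$ with $\ell=\lfloor d/72\rfloor$.
\end{theorem}

One further lemma gives the extension to longer even cycles, which is stated in~\cite{BLS} with an outline of a proof.

\begin{theorem}\label{mainc2k}
For $k\ge 3$, every $C_{2k}$-free graph with average degree $d$ contains a $TK_\ell$ with $\ell=\lfloor d/(36k^2)\rfloor$.
\end{theorem}

The idea is to contract disjoint stars so that the average degree grows from $d$ to $\Omega(d^2)$. By Theorem~\ref{thm-general}, the contracted graph contains a subdivided clique of order $\Omega(d)$. This need not lift to the original graph, since a star might be unable to play the role of one core vertex. However, among any $\ell^2$ edges leaving a star, either $\ell$ start at the same vertex or $\ell$ start at distinct vertices. In the first case that vertex can be the core vertex, and in the second case the center can. We select these edges first and link up their other ends afterwards.

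Most ingredients have appeared before. Contracting trees to get a dense minor goes back to Thomassen~\cite{T}. K\"uhn and Osthus~\cite{K-O-minor} did this with random roots, and our Lemma~\ref{lem-dense} is essentially their result for girth $7$; see Krivelevich and Sudakov~\cite{K-S} for $C_{2k}$-free graphs. The work closest to ours is that of Mader~\cite{M-girth} and K\"uhn and Osthus~\cite{K-O-top}, who find subdivisions in graphs of large girth by linking inside such a minor; see also Gir\~ao and Hunter~\cite{G-H}. In that approach, care is needed to find a highly connected part of the minor that still has access to suitable core vertices. Our observation is that, for stars and at the cost of a constant factor, \emph{every} vertex of \emph{every} highly connected part supplies a core vertex. The pigeonhole step behind this is familiar from comparisons of shallow minors with shallow subdivisions (see~\cite{N-O}).

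\medskip

\noindent\textbf{Notation:} We write $e(G)$ and $d(G)$ for the number of edges and the average degree of $G$, and $N_i(v)$ for the set of vertices at distance exactly $i$ from $v$. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$.

\section{Preliminaries}\label{sec-prelim}
A graph with at least $2t$ vertices is \emph{$t$-linked} if, for any distinct vertices $a_1,b_1,\ldots,a_t,b_t$, it contains vertex-disjoint paths $P_1,\ldots,P_t$ such that $P_i$ joins $a_i$ to $b_i$. We quote just two results, both valid for all graphs and all integers $t\ge1$.

\begin{theorem}[Mader~\cite{M-conn}]\label{thm-mader}
Every graph with average degree at least $4t$ has a $t$-connected subgraph.
\end{theorem}

\begin{theorem}[Thomas and Wollan~\cite{T-W}]\label{thm-link}
Every $10t$-connected graph is $t$-linked.
\end{theorem}

\noindent\textbf{Remark:} Any constant in place of $10$ would serve, and would change only our constants. The first linear bound is due to Bollob\'as and Thomason~\cite{B-Th-link}. Both theorems are proved in Diestel's textbook~\cite[Sections 1.4 and 3.5]{D}, the second with $16$ for $10$. They are the two facts from which Theorem~\ref{thm-general} is usually deduced, and Theorem~\ref{thm-general} is already one of the tools of~\cite{BLS}. Applied directly to a graph with average degree $d$, they give only order $\sqrt d$.

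\medskip

As in~\cite{BLS}, we begin by removing odd cycles and $4$-cycles. The next lemma is due to Gy\H{o}ri~\cite{G} for $k=3$ and to K\"uhn and Osthus~\cite{K-O-four} in general. We include the proof of Gr\'osz, Methuku and Tompkins~\cite{G-M-T}.

\begin{lemma}\label{lem-clean}
For $k\ge3$, every $C_{2k}$-free graph with average degree $d>0$ has a bipartite $C_4$-free subgraph with minimum degree at least $d/(4(k-1))$.
\end{lemma}
\begin{proof}
Order the $n$ vertices linearly, and keep only the edges of a bipartite subgraph with classes $A,B$ and at least $dn/4$ edges. For edges $ab$ and $a'b'$ with $a,a'\in A$, write $ab\to a'b'$ if $a<a'$, $b<b'$, and both $ab'$ and $a'b$ are edges. There is no chain $a_1b_1\to\cdots\to a_kb_k$, as the paths $a_1b_2a_3\ldots$ and $b_1a_2b_3\ldots$ would form a $C_{2k}$ together with $a_1b_1$ and $a_kb_k$. Color each edge by the number of terms in a longest chain ending with it; this uses at most $k-1$ colors. Every $4$-cycle has two edges $e\to e'$, and these get different colors. So the largest color class is $C_4$-free and has $m\ge dn/(4(k-1))$ edges. Deleting vertices of degree less than $m/n$ one at a time cannot remove all $m$ edges, and leaves the required subgraph.
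\end{proof}

\noindent\textbf{Star minors:} A \emph{star} in $G$ is a vertex set consisting of a \emph{center} and some of its neighbors (possibly none), called \emph{leaves}. A \emph{star minor} of $G$ is a graph $H$ whose vertices are pairwise disjoint stars in $G$, such that any two stars adjacent in $H$ are joined by an edge of $G$. Every subgraph of a star minor is again a star minor.

\medskip

Theorem~\ref{mainc6} is a combination of the following two lemmas.

\begin{lemma}\label{lem-lift}
Let $\ell\ge2$ be an integer. If a graph $G$ has a star minor with average degree at least $20\ell^2$, then $G$ contains a $TK_\ell$.
\end{lemma}

\begin{lemma}\label{lem-dense}
Every bipartite $\{C_4,C_6\}$-free graph with minimum degree at least $\de\ge18$ has a star minor with average degree greater than $\de^2/4$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{mainc6}]
We may assume that $\ell=\lfloor d/72\rfloor\ge2$. Lemma~\ref{lem-clean} gives a bipartite $\{C_4,C_6\}$-free subgraph with minimum degree at least $d/8\ge 9\ell\ge18$. By Lemma~\ref{lem-dense}, it has a star minor with average degree greater than $81\ell^2/4>20\ell^2$. Now apply Lemma~\ref{lem-lift}.
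\end{proof}

We prove Lemma~\ref{lem-lift} in Section~\ref{sec-lift} and Lemma~\ref{lem-dense} in Section~\ref{sec-dense}. Section~\ref{sec-c2k} deals with longer cycles and is not needed for Theorem~\ref{mainc6}. Section~\ref{sec-cm} describes the limits of the method.

\section{Reduction to a dense star minor}\label{sec-lift}

\begin{proof}[Proof of Lemma~\ref{lem-lift}]
By Theorem~\ref{thm-mader}, $G$ has a $5\ell^2$-connected star minor $H$. In particular, $H$ has minimum degree at least $5\ell^2$. Fix any $\ell$ distinct stars $S_1,\ldots,S_\ell\in V(H)$.

\medskip

\noindent\textbf{Choosing core vertices:} For $i=1,\ldots,\ell$ in turn, we choose a core vertex $v_i\in S_i$ and $\ell-1$ further stars $T_{ij}\in V(H)$, one for each $j\in\{1,\ldots,\ell\}\setminus\{i\}$. Counting $S_1,\ldots,S_\ell$, only $\ell^2$ stars are ever chosen. So at step $i$ we can take $\ell^2$ neighbors of $S_i$ in $H$ that have not been chosen yet, and fix one edge of $G$ from $S_i$ to each of them. By the pigeonhole principle, we can find $\ell-1$ of these edges such that either

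\smallskip
(i) their ends in $S_i$ are all the same, or

(ii) their ends in $S_i$ are pairwise distinct.
\smallskip

\noindent Name these edges $x_{ij}y_{ij}$ ($j\ne i$), where $x_{ij}\in S_i$, and let $T_{ij}$ be the star containing $y_{ij}$. Let $v_i$ be the common end in case (i), and the center of $S_i$ in case (ii). Let $Q_{ij}$ be the edge $v_iy_{ij}$ if $x_{ij}=v_i$, and the path $v_ix_{ij}y_{ij}$ otherwise. In both cases the paths $Q_{ij}$ ($j\ne i$) pairwise meet only in $v_i$, and each lies in $S_i$ except for its last vertex.

\medskip

\noindent\textbf{Connecting core vertices:} The graph $H-\{S_1,\ldots,S_\ell\}$ is $(5\ell^2-\ell)$-connected, and $5\ell^2-\ell\ge10\binom{\ell}{2}$. The stars $T_{ij}$ are all distinct, so by Theorem~\ref{thm-link} this graph contains vertex-disjoint paths $P_{ij}$ ($i<j$), where $P_{ij}$ joins $T_{ij}$ to $T_{ji}$. The union of the stars on $P_{ij}$ induces a connected subgraph of $G$, and hence contains a path $R_{ij}$ from $y_{ij}$ to $y_{ji}$. The paths $R_{ij}$ are pairwise disjoint and avoid $S_1\cup\cdots\cup S_\ell$. Therefore the paths $Q_{ij}\cup R_{ij}\cup Q_{ji}$ ($i<j$) form a $TK_\ell$ with core vertices $v_1,\ldots,v_\ell$.
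\end{proof}

\section{Dense star minors in $C_6$-free graphs}\label{sec-dense}

\begin{proof}[Proof of Lemma~\ref{lem-dense}]
Let $G$ be the given graph, and fix an order of its $n$ vertices. Form a set $Z$ of centers by including each vertex independently with probability $p=2/\de$. Each vertex outside $Z$ that has a neighbor in $Z$ becomes a leaf attached to its first such neighbor. This gives $|Z|$ disjoint stars. Let $H$ be the star minor in which two of these stars are adjacent whenever an edge of $G$ joins them.

Call an edge of $G$ \emph{good} if both its ends are leaves. A given vertex fails to be a leaf with probability at most
$$p+(1-p)^{\de}\le \frac19+e^{-2}<\frac14,$$
so every edge is good with probability greater than $1/2$.

Since $G$ has no triangle, a good edge joins two different stars. No two good edges join the same pair of stars: together with paths through the centers, they would form a $C_4$ if they shared an end and a $C_6$ otherwise. Thus $e(H)$ is at least the number of good edges, and
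$$\bE[2e(H)]>e(G)\ge\frac{\de n}{2}=\frac{\de^2}{4}\,\bE|Z|.$$
Hence some choice of $Z$ satisfies $2e(H)>\de^2|Z|/4$. For this choice $Z$ is nonempty and $d(H)>\de^2/4$.
\end{proof}

The proof of Theorem~\ref{mainc6} is now complete.

\section{Proof of Theorem~\ref{mainc2k}}\label{sec-c2k}
When $6$-cycles are allowed, many good edges may join the same two stars. We control this by a simple case of the breadth-first search argument of Bondy and Simonovits~\cite{B-S}. For a vertex $a$ of $G$, let $F_a$ be the bipartite graph formed by the edges of $G$ between $N_2(a)$ and $N_3(a)$.

\begin{lemma}\label{lem-orient}
Let $k\ge3$, and let $G$ be bipartite and $\{C_4,C_{2k}\}$-free. For each vertex $a$, the graph $F_a$ has an orientation with all out-degrees at most $k-1$.
\end{lemma}
\begin{proof}
Repeatedly choose a vertex of current degree at most $k-1$, direct its remaining edges away from it, and delete it. This succeeds unless $F_a$ has a subgraph $F$ with minimum degree at least $k$.

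Suppose it does, and greedily choose a path $y_1b_1\ldots y_{k-2}b_{k-2}$ in $F$ with $y_i\in N_2(a)$ and $b_i\in N_3(a)$. Let $x$ be a common neighbor of $a$ and $y_1$. As $G$ is $C_4$-free, at most one neighbor of $b_{k-2}$ is adjacent to $x$. So $b_{k-2}$ has a neighbor $y_{k-1}$ in $F$ that is neither on the path nor adjacent to $x$. Let $x'$ be a common neighbor of $a$ and $y_{k-1}$. Then $x'\neq x$, so $axy_1b_1\ldots b_{k-2}y_{k-1}x'a$ is a cycle of length $2k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainc2k}]
We may assume that $\ell=\lfloor d/(36k^2)\rfloor\ge2$. Put $\de=9k\ell\ge18k$. By Lemma~\ref{lem-clean}, we can pass to a bipartite $\{C_4,C_{2k}\}$-free subgraph $G$ with minimum degree at least $\de$. Let $A,B$ be its classes and $n$ its order. For every vertex $a$, fix an orientation of $F_a$ as in Lemma~\ref{lem-orient}. Then define $p$, $Z$, $H$ and good edges as in Section~\ref{sec-dense}.

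Let $xy$ be a good edge with $x\in A$ and $y\in B$, and let $a\in B$ and $b\in A$ be the centers to which $x$ and $y$, respectively, are attached. Then $axyb$ is a path in a bipartite $C_4$-free graph, so $y\in N_2(a)$ and $b\in N_3(a)$. Call $xy$ \emph{useful} if the edge $by$ is directed from $b$ to $y$ in $F_a$. At most $k-1$ useful edges join any two stars. Indeed, given $a$ and $b$, there are at most $k-1$ choices for the out-neighbor $y$ of $b$, and then $x$ is the unique common neighbor of $a$ and $y$.

Now fix an edge $xy$ with $x\in A$. It fails to be good with probability at most $2p+2e^{-2}$. To bound the probability that it is good but not useful, condition on $Z\cap B$. We may assume that $y\notin Z$ and that $x$ has a neighbor in $Z$, as otherwise $xy$ is not good. The first such neighbor $a$ is then determined. If $xy$ is good but not useful, then $Z$ contains an out-neighbor of $y$ in $F_a$. There are at most $k-1$ of these, all in $A$, so this has conditional probability at most $(k-1)p$. Altogether, $xy$ fails to be useful with probability at most
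$$(k+1)p+2e^{-2}\le\frac29+2e^{-2}<\frac12.$$
It follows that
$$\bE[2e(H)]>\frac{e(G)}{k-1}>\frac{\de n}{2k}=\frac{\de^2}{4k}\,\bE|Z|.$$
So $d(H)>\de^2/(4k)>20\ell^2$ for some choice of $Z$, and Lemma~\ref{lem-lift} gives a $TK_\ell$.
\end{proof}

\section{Concluding Remarks}\label{sec-cm}
The method does not reprove the theorem of Liu and Montgomery~\cite{L-M}. The $d$-regular incidence graph of a projective plane is $C_4$-free and has $O(d^3)$ edges, so all its minors have average degree $O(d^{3/2})$. For such a graph Lemma~\ref{lem-lift} cannot give $\ell$ linear in $d$.

Theorem~\ref{thm-link} also gives no control over the lengths of the paths. We therefore do not address the separate result of~\cite{BLS} on dense $C_4$-free graphs, in which all the paths have length $4$. That result is needed in the original proof of Theorem~\ref{mainc6}, but not in the one given here.

\begin{thebibliography}{99}
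\small

\bibitem{BLS}
J.~Balogh, H.~Liu and M.~Sharifzadeh,
\newblock Subdivisions of a large clique in $C_6$-free graphs.
\newblock {\em J. Combin. Theory Ser. B}, 112, (2015), 18--35.

\bibitem{B-Th-link}
B.~Bollob\'as and A.~Thomason,
\newblock Highly linked graphs.
\newblock {\em Combinatorica}, 16, (1996), 313--320.

\bibitem{B-Th}
B.~Bollob\'as and A.~Thomason,
\newblock Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs.
\newblock {\em European J. Combin.}, 19, (1998), 883--887.

\bibitem{B-S}
J.~A.~Bondy and M.~Simonovits,
\newblock Cycles of even length in graphs.
\newblock {\em J. Combin. Theory Ser. B}, 16, (1974), 97--105.

\bibitem{D}
R.~Diestel,
\newblock {\em Graph Theory}, 5th edition.
\newblock Springer, (2017).

\bibitem{G-H}
A.~Gir\~ao and Z.~Hunter,
\newblock Induced subdivisions of $K_{d+1}$ in graphs of high girth.
\newblock arXiv:2603.09521, (2026).

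\bibitem{G-M-T}
D.~Gr\'osz, A.~Methuku and C.~Tompkins,
\newblock On subgraphs of $C_{2k}$-free graphs and a problem of K\"uhn and Osthus.
\newblock {\em Combin. Probab. Comput.}, 29, (2020), 436--454.

\bibitem{G}
E.~Gy\H{o}ri,
\newblock $C_6$-free bipartite graphs and product representation of squares.
\newblock {\em Discrete Math.}, 165/166, (1997), 371--375.

\bibitem{K-Sz}
J.~Koml\'os and E.~Szemer\'edi,
\newblock Topological cliques in graphs II.
\newblock {\em Combin. Probab. Comput.}, 5, (1996), 79--90.

\bibitem{K-S}
M.~Krivelevich and B.~Sudakov,
\newblock Minors in expanding graphs.
\newblock {\em Geom. Funct. Anal.}, 19, (2009), 294--331.

\bibitem{K-O-top}
D.~K\"uhn and D.~Osthus,
\newblock Topological minors in graphs of large girth.
\newblock {\em J. Combin. Theory Ser. B}, 86, (2002), 364--380.

\bibitem{K-O-minor}
D.~K\"uhn and D.~Osthus,
\newblock Minors in graphs of large girth.
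\newblock {\em Random Structures Algorithms}, 22, (2003), 213--225.

\bibitem{K-O-C4}
D.~K\"uhn and D.~Osthus,
\newblock Large topological cliques in graphs without a 4-cycle.
\newblock {\em Combin. Probab. Comput.}, 13, (2004), 93--102.

\bibitem{K-O-four}
D.~K\"uhn and D.~Osthus,
\newblock Four-cycles in graphs without a given even cycle.
\newblock {\em J. Graph Theory}, 48, (2005), 147--156.

\bibitem{L-M}
H.~Liu and R.~Montgomery,
\newblock A proof of Mader's conjecture on large clique subdivisions in $C_4$-free graphs.
\newblock {\em J. Lond. Math. Soc.}, 95, (2017), 203--222.

\bibitem{M-conn}
W.~Mader,
\newblock Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro{\ss}er Kantendichte.
\newblock {\em Abh. Math. Sem. Univ. Hamburg}, 37, (1972), 86--97.

\bibitem{M-girth}
W.~Mader,
\newblock Topological subgraphs in graphs of large girth.
\newblock {\em Combinatorica}, 18, (1998), 405--412.

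\bibitem{M-conj}
W.~Mader,
\newblock An extremal problem for subdivisions of $K_5^-$.
\newblock {\em J. Graph Theory}, 30, (1999), 261--276.

\bibitem{N-O}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez,
\newblock {\em Sparsity: Graphs, Structures, and Algorithms}.
\newblock Springer, (2012).

\bibitem{T-W}
R.~Thomas and P.~Wollan,
\newblock An improved linear edge bound for graph linkages.
\newblock {\em European J. Combin.}, 26, (2005), 309--324.

\bibitem{T}
C.~Thomassen,
\newblock Girth in graphs.
\newblock {\em J. Combin. Theory Ser. B}, 35, (1983), 129--141.

\end{thebibliography}
\end{document}
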